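\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{construction}{Construction}[section]

\newcommand{\cl}{{\rm cl}}
\newcommand{\clc}{{\rm cl}^{\rm c}}
\begin{document}

\title{\bf Closures and cycle lengths in claw-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{125mm}
\small\noindent{\bf Abstract:} Let $G$ be a claw-free graph on $n$ vertices whose closure is complete. In 2001, Ryj\'a\v{c}ek, Saito and Schelp proved that $G$ has a cycle of length $n-1$. They conjectured that, for fixed $c$ and large $n$, it has cycles of all lengths from $n-c$ to $n$. We prove this conjecture in a sharp form: all lengths from $n/2+1$ to $n$ occur. We also determine the maximum number of cycle lengths that $G$ can miss, show that $G$ is pancyclic if it is 6-connected or has minimum degree at least 8, and find all fixed lengths that must occur when $n$ is large. The proofs use the description of the closure as a minimum diamond-free supergraph. The result on long cycles has a counterpart for the $c$-closure of a claw-free graph.

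\smallskip
\noindent{\bf Keywords:} Closure, claw-free graph, cycle length, pancyclic graph, diamond-free graph
\end{minipage}
\end{center}

\section{Introduction}

All graphs in this paper are finite and simple, and undefined terminology follows~\cite{BM}.

Closure operations are a standard tool for finding Hamilton cycles. Much less is known about what they imply for cycles of other lengths, even when the closure is a complete graph. This paper deals with that case for claw-free graphs.

We write $|G|$ for the order of a graph $G$. For $X\subseteq V(G)$, the set $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$. A vertex is \emph{simplicial} if its neighborhood is a clique. The \emph{claw} is $K_{1,3}$, and the \emph{diamond} $D$ is $K_4$ minus an edge. A graph is \emph{$H$-free} if it has no induced copy of $H$, and $G$ is \emph{pancyclic} if it contains a cycle $C_\ell$ for every $\ell$ with $3\le\ell\le|G|$.

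The \emph{closure} $\cl(G)$ of a claw-free graph $G$ is obtained by repeatedly choosing a vertex whose neighborhood is connected and turning that neighborhood into a clique. Our starting point is the following theorem.

\begin{theorem}[Ryj\'a\v{c}ek \cite{Ry}]\label{ThRy}
Let $G$ be a claw-free graph. Then $\cl(G)$ is well defined and is the line graph of a triangle-free graph. Moreover, $G$ is hamiltonian if and only if $\cl(G)$ is hamiltonian.
\end{theorem}

Brandt, Favaron and Ryj\'a\v{c}ek~\cite{BFR} showed that the corresponding statement for pancyclicity is false. In fact, even a graph with complete closure can miss a linear number of cycle lengths. On the positive side, one further long cycle is guaranteed.

\begin{theorem}[Ryj\'a\v{c}ek, Saito and Schelp \cite{RSS}]\label{ThRSS}
Every claw-free graph of order $n\ge4$ with complete closure contains $C_{n-1}$.
\end{theorem}

The same authors asked how many cycle lengths such a graph can miss (see also the survey~\cite{BRS}), and they proposed the following conjecture.

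\begin{conjecture}[Ryj\'a\v{c}ek, Saito and Schelp \cite{RSS}]\label{Conj}
Fix $c_1$ and $c_2$. If $n$ is large, then every claw-free graph of order $n$ with complete closure contains $C_\ell$ for $3\le\ell\le c_1$ and for $n-c_2\le\ell\le n$.
\end{conjecture}

The assertion about short cycles was later shown to fail for large $c_1$.

\begin{theorem}[Ryj\'a\v{c}ek, Skupie\'n and Vr\'ana \cite{RSV}]\label{ThRSV}
For $2\le\kappa\le5$ and every sufficiently large $\ell$, there are infinitely many claw-free graphs of connectivity $\kappa$ with complete closure and no $C_\ell$.
\end{theorem}

Two questions were left open in~\cite{RSV}: whether the assertion about long cycles is true, and whether 6-connected claw-free graphs with complete closure are pancyclic. To our knowledge, Theorem~\ref{ThRSS} has remained the best result on the first question.

We answer both questions affirmatively. For the first, we obtain all lengths from $n/2+1$ to $n$, and this range is best possible. We also determine the maximum number of missing lengths for every $n$, and show that Conjecture~\ref{Conj} holds exactly when $c_1\le7$.

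Our approach is taken from the work of Shang, Broersma, Zhang and Li~\cite{SBZL} on heavy subgraph conditions. To handle a condition that a closure does not preserve, they describe the closure as a minimum diamond-free supergraph, and return to the original graph by means of its regions and their frontier vertices (notions used earlier in~\cite{LN}). When the closure is complete, the whole graph is a single region. We therefore apply the idea to the subgraphs from which this region is assembled. The new ingredient is an additive property of the path lengths between frontier vertices.

Section~\ref{pre} collects the tools. The main results are stated in Section~\ref{results} and proved in Section~\ref{proofs}. The graphs showing their sharpness are constructed in Section~\ref{extremal}.

\section{Some preliminaries}\label{pre}

We first recall how closures are described by diamond-free supergraphs. We then prove some lemmas on subgraphs and on sets of integers.

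\subsection{Closures and diamond-free supergraphs}

A graph is $D$-free if and only if the union of any two cliques with at least two common vertices is a clique. Equivalently, every edge lies in exactly one maximal clique. An intersection of $D$-free graphs on the same vertex set is $D$-free, so every graph $F$ has a minimum $D$-free spanning supergraph. For claw-free $F$ this supergraph is $\cl(F)$ (see~\cite{BRF,Ry}), and we use the notation $\cl(F)$ for it in general. Note that $F'\subseteq F$ implies $\cl(F')\subseteq\cl(F)$.

An \emph{$o$-heavy pair} of $G$ consists of two nonadjacent vertices with degree sum at least $|G|$. The graph is \emph{claw-$o$-heavy} if every induced claw contains such a pair. \v{C}ada~\cite{Ca} defined the \emph{$c$-closure} $\clc(G)$ of these graphs. We only need the following description of it.

\begin{lemma}[Shang et al.~\cite{SBZL}]\label{LeC}
For a claw-$o$-heavy graph $G$, the graph $\clc(G)$ is the least spanning supergraph of $G$ that is claw-free, is $D$-free and has no $o$-heavy pair.
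\end{lemma}

For brevity, call $F$ \emph{full} if $F$ is claw-free, $|F|\ge2$ and $\cl(F)$ is complete. A full graph is connected, and by Theorem~\ref{ThRy} it is hamiltonian unless it is $K_2$.

\begin{lemma}\label{LeDelete}
Let $F$ be full, and let $X\subseteq V(F)$ with $|F-X|\ge2$. If $N(X)$ is a clique of $\cl(F-X)$, then $F-X$ is full. In particular, this applies when $X$ consists of one simplicial vertex.
\end{lemma}

\begin{proof}
Let $K\supseteq N(X)$ be a maximal clique of $\cl(F-X)$. In that graph no vertex outside $K$ has two neighbors in $K$. Hence adding $X$ and making $K\cup X$ a clique gives a $D$-free graph. This graph contains $F$, so it is complete. Thus $\cl(F-X)$ is complete.
\end{proof}

The next lemma is a standard consequence of Theorem~\ref{ThRy}.

\begin{lemma}\label{LePath}
Let $x,y$ be distinct simplicial vertices of a claw-free graph $F$. If $\cl(F)$ has a Hamilton $(x,y)$-path, then so does $F$.
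\end{lemma}

\begin{proof}
Add a path $xww'y$ with two new vertices. The resulting graph is claw-free. Its closure contains $\cl(F)$ and the new path, and so is hamiltonian. Apply Theorem~\ref{ThRy} and delete $w,w'$ from a Hamilton cycle.
\end{proof}

\subsection{Some useful lemmas}

Let $G$ be claw-free. A \emph{piece} of $G$ is a nonempty subgraph $A$, without isolated vertices, that contains every triangle of $G$ having an edge in $A$. Pieces need not be induced. Unions of pieces are pieces, a piece of a piece is a piece, and the minimal pieces partition $E(G)$. A connected graph is \emph{triangularly connected} if it is its own only piece. A vertex $v$ of a piece $A$ is an \emph{interior vertex} of $A$ if all edges at $v$ belong to $A$, and a \emph{frontier vertex} otherwise.

\begin{lemma}\label{LePiece}
Let $A$ be a piece of a claw-free graph $G$. Then:\\
(1) $A$ is claw-free, and an interior vertex is simplicial in $A$ if and only if it is simplicial in $G$;\\
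(2) a frontier vertex is simplicial in $A$ but not in $G$; and\\
(3) no vertex of $G$ lies in three pairwise edge-disjoint pieces.
\end{lemma}

\begin{proof}
For $v\in V(A)$, the graph $A[N_A(v)]$ is a nonempty union of components of $G[N_G(v)]$. The latter graph has no three independent vertices, so it is connected or is the disjoint union of two complete graphs. All three statements follow.
\end{proof}

Part (1) of the next lemma is known (see~\cite{Zh}). We include it because the same argument gives part (2).

\begin{lemma}\label{LeTriangle}
Let $F$ be a claw-free graph.\\
(1) If $F$ is triangularly connected, then it is full and pancyclic.\\
(2) Let $x,y$ be distinct simplicial vertices, let $Q$ be an $(x,y)$-path, and let $S$ be the smallest piece containing $Q$. Then $F$ has an $(x,y)$-path of order $m$ whenever $|Q|\le m\le|S|$.
\end{lemma}

\begin{proof}
For (1), let $Q$ be any edge and put $S=F$. In both cases we can grow $Q$ into $S$ by adding triangles one at a time, each sharing an edge with the current graph. A step adds at most one vertex. So for $|Q|\le m\le|S|$, some graph $Q'$ in this process has order $m$. In $\cl(Q')$, every edge of $Q'$ lies in the maximal clique of some edge of $Q$.

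In (1), this means that $F[V(Q')]$ is full, and hence hamiltonian if $m\ge3$. In (2), assign each vertex of $Q'-V(Q)$ to an edge of $Q$ whose maximal clique contains it. Inserting the assigned vertices between the ends of each edge gives a Hamilton $(x,y)$-path of $\cl(Q')$. Now apply Lemma~\ref{LePath} to $F[V(Q')]$.
\end{proof}

For $t\ge2$, a \emph{$t$-ring} is a union of full graphs $A_1,\ldots,A_t$, its \emph{members}, with distinct vertices $v_1,\ldots,v_t$, its \emph{junctions}, such that, with $v_0=v_t$:\\
(i) $v_{i-1}$ and $v_i$ are simplicial vertices of $A_i$; and\\
(ii) every other vertex of $A_i$ lies in no other member.\\
For a ring we always use this notation and put $a_i=|A_i|-2$. The ring then has order $\sum a_i+t$.

Every 3-ring is full. Indeed, it is claw-free because the neighborhood of a junction is the union of two cliques. In its closure, the triangle $v_1v_2v_3$ shares two vertices with each of the cliques $V(A_i)$, so the closure is complete.

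The merging process in the next proof is a version of the clique process from graph bootstrap percolation~\cite{BBM}.

\begin{lemma}\label{LeDecompose}
Let $G$ be a claw-free graph.\\
(1) Every maximal clique of $\cl(G)$ with at least two vertices is the vertex set of a full piece of $G$.\\
(2) If $G$ is full but not triangularly connected, then it contains a spanning $t$-ring with $t\in\{2,3\}$ in which no junction is simplicial in $G$. Each member is an induced subgraph of a full piece different from $G$, and is itself a piece if $t=3$.
\end{lemma}

\begin{proof}
Start with the family of minimal pieces, which are full by Lemma~\ref{LeTriangle}. If two pieces in the family share at least two vertices, replace them by their union, which is full. If there is no such pair, but three pieces pairwise intersect, then these form a 3-ring by Lemma~\ref{LePiece}. Replace them by their union. Throughout, the family consists of full pieces partitioning $E(G)$.

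When the process stops, make the vertex set of each piece in the family a clique. Every edge and every triangle of the resulting graph lies in exactly one of these cliques. This graph is therefore $D$-free, and as it lies between $G$ and $\cl(G)$, it equals $\cl(G)$. This proves (1).

In (2), the final family is $\{G\}$ and at least one step was made. If the last step merged three pieces, they form the required ring. If it merged two, choose two of their common vertices as junctions and delete all other common vertices from the second piece. The common vertices are frontier vertices of both pieces, so Lemmas~\ref{LePiece} and~\ref{LeDelete} show that we obtain the required 2-ring.
\end{proof}

We turn to sets of integers. Intervals $[p,q]$ consist of integers, and $L+L'=\{q+q':q\in L,\ q'\in L'\}$. Let $L$ be a finite nonempty set of nonnegative integers. A \emph{gap} of $L$ is a maximal nonempty interval contained in $[0,\max L]\setminus L$. We call $L$ \emph{balanced} if every gap with $g$ elements is immediately followed by $g+1$ consecutive elements of $L$. In particular, a balanced set with minimum $d$ contains $[d,2d]$.

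\begin{lemma}\label{LeBalanced}
Let $L,L'$ be balanced sets with minima $d,d'$ and maxima $a,a'$.\\
(1) The sets $L\cup(a+L')$ and $L\cup(a+1+L')$ are balanced, and so is $L\cup[e,2e]$ for $0\le e\le d$.\\
(2) Suppose that $2d+\varepsilon\in L$ and $2d'+\varepsilon'\in L'$, where $\varepsilon,\varepsilon'\in\{0,1\}$. Then $L+L'$ contains a balanced set $M$ with minimum $d+d'$ and maximum $a+a'$ such that $2(d+d')+\varepsilon+\varepsilon'\in M$. If $\varepsilon+\varepsilon'\ge1$, then $1+M$ is also balanced.
\end{lemma}

\begin{proof}
(1) A gap of one of the first two sets is a gap of $L$, or a translate of a final segment of a gap of $L'$. It is followed by the corresponding run of elements. A gap of the third set is $[0,e-1]$ or a final segment of a gap of $L$.

(2) Put $e=2d+\varepsilon$ and $e'=2d'+\varepsilon'$. Since $[d,e]\subseteq L$ and $[d',e']\subseteq L'$, the set
\[
M=[d+d',e+e']\cup\{q+e':q\in L,\ q>e\}\cup\{a+q':q'\in L',\ q'>e'\}
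\]
is contained in $L+L'$. The displayed interval has $d+d'+1+\varepsilon+\varepsilon'$ elements. Every later gap, together with the run required after it, is a translate of one in $L$ or $L'$. Both assertions follow.
\end{proof}

Let $x,y$ be distinct vertices of $F$. An \emph{$(x,y)$-profile} of $F$ is a balanced set $L$ with maximum $|F|-2$ such that, for every $q\in L$, some $(x,y)$-path of $F$ has exactly $q$ internal vertices. A \emph{profile} of a member $A_i$ of a ring means a $(v_{i-1},v_i)$-profile. The next lemma shows that the gaps of one member can be filled by using the others.

\begin{lemma}\label{LeRing}
Let $R$ be a $t$-ring with $t\le4$, and let $L_i$ be a profile of $A_i$ with minimum $d_i$, $1\le i\le t$. Suppose that $\max|A_i|<\ell\le|R|$. Then $R$ contains $C_\ell$ if $\ell\ge\sum d_i+t$. In particular, it does so if $\ell\ge(|R|+t-1)/2$, and it always does so if $t=2$.
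\end{lemma}

\begin{proof}
Put $S=L_1+\cdots+L_t$. Joining paths from the members shows that $R$ contains $C_\ell$ if $\ell-t\in S$. We have $\sum a_i\in S$ and $\ell-t\ge\max a_i-1$. Hence it suffices to prove that
\[
s\in S,\quad s>\textstyle\sum d_i,\quad s\ge\max a_i
\qquad\Longrightarrow\qquad s-1\in S.
\]
Write $s=\sum q_i$ with $q_i\in L_i$. Let $g_i$ be the size of the gap of $L_i$ ending at $q_i-1$, with $g_i=0$ if there is none. Then $[q_i,q_i+g_i]\subseteq L_i$. Among the indices with $q_j>d_j$, choose $j$ with $g_j$ smallest. Note that $q_j-g_j-1\in L_j$.

We claim that $\sum_{i\ne j}g_i\ge g_j$. This is clear if $q_i>d_i$ for some $i\ne j$. Otherwise $g_i=q_i$ for all $i\ne j$, and
\[
\sum_{i\ne j}g_i=s-q_j\ge a_j-q_j\ge g_j.
\]
We may thus decrease $q_j$ by $g_j+1$ and increase the other terms by a total of $g_j$. This gives $s-1\in S$.

For the last assertions, $2d_i\le a_i$ implies $\sum d_i+t\le\lfloor(|R|+t)/2\rfloor$. If $t=2$, then $|R|\le2\ell-4$, so $\ell$ exceeds this bound.
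\end{proof}

\section{Cycle lengths in graphs with complete closure}\label{results}

Our main result proves the assertion of Conjecture~\ref{Conj} about long cycles, for all $n\ge2c_2+2$.

\begin{theorem}\label{ThLong}
Let $G$ be a claw-free graph of order $n\ge3$ with complete closure. Then $G$ contains $C_\ell$ for every integer $\ell$ with $n/2+1\le\ell\le n$. This range is best possible for every $n\ge13$.
\end{theorem}

By Lemma~\ref{LeC}, $\cl(G)\subseteq\clc(G)$. Almost the same conclusion holds under the weaker assumption that the $c$-closure is complete.

\begin{theorem}\label{ThC}
Let $G$ be a claw-free graph of order $n\ge3$ such that $\clc(G)$ is complete. Then $G$ contains $C_\ell$ for every integer $\ell$ with $(n+3)/2\le\ell\le n$. This range is best possible for infinitely many $n$.
\end{theorem}

Let $\mu(G)$ be the number of integers $\ell\in[3,|G|]$ for which $G$ has no $C_\ell$. We determine its maximum exactly.

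\begin{theorem}\label{ThMissing}
For $n\ge7$, the maximum of $\mu(G)$ over all claw-free graphs of order $n$ with complete closure is $(n-3)/6$ if $n\equiv3\pmod 6$, and $\lfloor(n-7)/6\rfloor$ otherwise. For $n\le6$ it is $0$.
\end{theorem}

The next result does not require the closure to be complete.

\begin{theorem}\label{ThSix}
Let $G$ be a claw-free graph that is 6-connected or has minimum degree at least 8. Then $G$ contains cycles of all lengths from 3 to the clique number of $\cl(G)$. In particular, $G$ is pancyclic if $\cl(G)$ is complete.
\end{theorem}

Connectivity 5 is not enough by Theorem~\ref{ThRSV}, and minimum degree 7 is not enough by Construction~\ref{CoDegree}. Finally, we settle the case of short cycles.

\begin{theorem}\label{ThShort}
Every claw-free graph of order at least 25 with complete closure contains $C_\ell$ for $3\le\ell\le7$. For each $\ell\ge8$, there are infinitely many claw-free graphs with complete closure and no $C_\ell$.
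\end{theorem}

Theorems~\ref{ThLong} and~\ref{ThShort} together give the following.

\begin{corollary}
Conjecture~\ref{Conj} holds for integers $c_1\ge3$ and $c_2\ge0$ if and only if $c_1\le7$.
\end{corollary}

\section{Proofs of Theorems~\ref{ThLong}--\ref{ThShort}}\label{proofs}

Here we prove everything except the existence of the extremal examples. We begin by showing that profiles always exist. The parameter $\varepsilon$ records a surplus provided by a third simplicial vertex. This surplus pays for the extra internal vertex created when two paths are joined.

\begin{lemma}\label{LeMain}
Let $F$ be a full graph of order $n$.\\
(1) $F$ contains $C_\ell$ whenever $\max\{3,n/2+1\}\le\ell\le n$.\\
(2) Let $x,y$ be distinct simplicial vertices of $F$. Let $\varepsilon\in\{0,1\}$, where $\varepsilon=1$ is allowed only if $F$ has a third simplicial vertex $z$. Then $F$ has an $(x,y)$-profile $L$ whose minimum $d$ satisfies
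\[
2d+\varepsilon\in L\qquad\text{and}\qquad 2d+\varepsilon+2\mu(F)\le n-2.
\]
\end{lemma}

\begin{proof}
We prove both statements by induction on $|E(F)|$.

Suppose first that $F$ is triangularly connected. Then $\mu(F)=0$ by Lemma~\ref{LeTriangle}. Let $d+1$ be the distance between $x$ and $y$. Put $F'=F$ if $\varepsilon=0$, and $F'=F-z$ if $\varepsilon=1$. By Lemma~\ref{LeDelete}, $F'$ is full. So either $F'=K_2$ and $d=0$, or a Hamilton cycle of $F'$ gives two internally disjoint $(x,y)$-paths. In both cases $n-2\ge2d+\varepsilon$. By Lemma~\ref{LeTriangle}(2), we can take $L=[d,n-2]$.

Otherwise, take the spanning $t$-ring of Lemma~\ref{LeDecompose}. The induction hypothesis applies to its members. Statement (1) follows by induction if $\ell\le\max|A_i|$, and from Lemma~\ref{LeRing} otherwise. Thus every length missing from $F$ is at most $(n+1)/2$, and for each $i$,
\begin{equation}\label{EqMu}
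2\mu(F)\le2\mu(A_i)+\max\{0,\,n+1-2|A_i|\}.
\end{equation}

We now prove (2). A simplicial vertex of $F$ is not a junction. It lies in exactly one member, and is simplicial there by Lemma~\ref{LePiece}. All profiles $L_i$ below come from the induction hypothesis, and $d_i=\min L_i$. Up to symmetry there are three cases.

\medskip\noindent{\bf Case 1.} $x,y\in V(A_1)$.

Since $v_1$ is a third simplicial vertex of $A_1$, we can take an $(x,y)$-profile $L_1$ of $A_1$ with parameter 1. Take a profile $L_i$ of every other member.

Let $Q$ be a $(v_0,v_1)$-path in the union of the other members. In the closure of $F[V(A_1)\cup V(Q)]$, the set $V(A_1)$ is a clique. So $xv_0Qv_1$ extends to a Hamilton $(x,y)$-path of this closure. By Lemma~\ref{LePath}, $F$ has an $(x,y)$-path with vertex set $V(A_1)\cup V(Q)$.

If $t=2$, put $L=L_1\cup(a_1+L_2)$. If $t=3$, put $L=L_1\cup(a_1+1+M)$, where $M\subseteq L_2+L_3$ is given by Lemma~\ref{LeBalanced}(2). Then $L$ is an $(x,y)$-profile of $F$ with minimum $d_1$, and $2d_1,2d_1+1\in L$. By~\eqref{EqMu},
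\[
2d_1+1+2\mu(F)\le2d_1+1+2\mu(A_1)+n-|A_1|\le n-2.
\]

\noindent{\bf Case 2.} $t=2$, $x\in V(A_1)$ and $y\in V(A_2)$.

If $\varepsilon=1$, we may assume that $z\in V(A_2)$. The graph $A_2'=A_2-v_2$ is full by Lemma~\ref{LeDelete}. Take an $(x,v_1)$-profile $L_1$ of $A_1$ with parameter 1, using $v_2$ as the third simplicial vertex. Take a $(v_1,y)$-profile $L_2$ of $A_2'$ with parameter $\varepsilon$. Let $M\subseteq L_1+L_2$ be given by Lemma~\ref{LeBalanced}(2). Joining paths at $v_1$ shows that $L=1+M$ is an $(x,y)$-profile of $F$. Its minimum is $d=d_1+d_2+1$, and $2d+\varepsilon\in L$.

Lemma~\ref{LeRing} gives $\mu(F)\le\max\{\mu(A_1),\mu(A_2)\}$. Also $\mu(A_2)\le\mu(A_2')$, because $A_2$ is hamiltonian. Therefore
\begin{align*}
2d+\varepsilon+2\mu(F)&\le\bigl(2d_1+1+2\mu(A_1)\bigr)+\bigl(2d_2+\varepsilon+2\mu(A_2')\bigr)+1\\
&\le a_1+(a_2-1)+1=n-2.
\end{align*}

\noindent{\bf Case 3.} $t=3$, $x\in V(A_1)$ and $y\in V(A_2)$.

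Take an $(x,v_1)$-profile $L_1$ of $A_1$ and a $(v_1,y)$-profile $L_2$ of $A_2$, both with parameter 1. The third simplicial vertices are $v_3$ and $v_2$, respectively. Let $M\subseteq L_1+L_2$ be given by Lemma~\ref{LeBalanced}(2). Then $1+M$ is an $(x,y)$-profile of $A_1\cup A_2$ with minimum $d=d_1+d_2+1$, and it contains $2d$ and $2d+1$.

Let $Q$ be a $(v_3,v_2)$-path in $A_3$. The closure of $F[V(A_1)\cup V(A_2)\cup V(Q)]$ has a Hamilton $(x,y)$-path: go from $x$ through all of $A_1$ to $v_3$, follow $Q$, and go through all of $A_2-v_1$ to $y$. Hence, for a profile $L_3$ of $A_3$, Lemmas~\ref{LePath} and~\ref{LeBalanced} show that
\[
L=(1+M)\cup(a_1+a_2+1+L_3)
\]
is an $(x,y)$-profile of $F$. Applying~\eqref{EqMu} to the larger of $A_1,A_2$ gives $2\mu(F)\le2\mu(A_1)+2\mu(A_2)+a_3$. Consequently,
\[
2d+1+2\mu(F)\le\sum_{i=1}^2\bigl(2d_i+1+2\mu(A_i)\bigr)+a_3+1\le n-2.\qedhere
\]
\end{proof}

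We can now describe the obstruction behind a missing length.

\begin{lemma}\label{LeObstruction}
Let $G$ be claw-free and let $\ell\ge3$. Suppose that $\cl(G)$ has a clique of order $\ell$, but $G$ has no $C_\ell$. Then three pieces $A_1,A_2,A_3$ of $G$ form a 3-ring with $a_i\le\ell-3$ for each $i$. Moreover, for every choice of profiles of these members, their minima satisfy
\begin{equation}\label{EqObs}
d_1+d_2+d_3\ge\ell-2.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{LeDecompose}(1), $G$ has a full piece of order at least $\ell$. Choose one with as few edges as possible. It is not triangularly connected by Lemma~\ref{LeTriangle}, so it has a spanning ring as in Lemma~\ref{LeDecompose}(2). By minimality, all members have order less than $\ell$. They have profiles by Lemma~\ref{LeMain}, and Lemma~\ref{LeRing} gives $t=3$ and~\eqref{EqObs}.
\end{proof}

Call a member of this ring \emph{tight} if its two junctions are its only simplicial vertices. By Lemma~\ref{LePiece}, the other vertices of a tight member are interior and are not simplicial in $G$. By the same lemma, every edge at a junction lies in one of the two members containing that junction. Hence, if $G$ is connected and all three members are tight, the ring is the whole of $G$.

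\subsection*{Proof of Theorem \ref{ThLong}.}

The required cycles are given by Lemma~\ref{LeMain}(1). \qed

\subsection*{Proof of Theorem \ref{ThC}.}

By Theorem~\ref{ThLong}, we may assume that $\cl(G)$ is not complete. As $\cl(G)$ is claw-free and $D$-free, Lemma~\ref{LeC} shows that it has an $o$-heavy pair $\{u,v\}$. In $\cl(G)$, these vertices have at least two common neighbors. The common neighbors are pairwise nonadjacent by $D$-freeness, so by claw-freeness there are exactly two, say $x$ and $y$. The degree sum now forces every vertex other than $u,v$ to be adjacent to $u$ or $v$.

Consider the four maximal cliques of $\cl(G)$ containing $ux$, $xv$, $vy$ and $yu$. By claw-freeness they cover $V(G)$. Consecutive ones share exactly one vertex. Opposite ones are disjoint, since a common vertex would have to be $x$ or $y$, and these two are nonadjacent. By Lemmas~\ref{LeDecompose}(1) and~\ref{LePiece}(2), the corresponding pieces form a spanning 4-ring of $G$.

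Let $(n+3)/2\le\ell\le n$. If some member has order at least $\ell$, it contains $C_\ell$ by Lemma~\ref{LeMain}(1). Otherwise Lemmas~\ref{LeMain}(2) and~\ref{LeRing} give $C_\ell$. \qed

\subsection*{Proof of Theorem \ref{ThMissing}.}

Let $G$ be full of order $n$, with $\mu=\mu(G)\ge1$. For the upper bound it suffices to show that $n=6\mu+3$ or $n\ge6\mu+7$.

Apply Lemma~\ref{LeObstruction} to the largest missing length $\ell$, and assume that $a_1=\max a_i$. Take profiles from Lemma~\ref{LeMain} with parameters $\varepsilon_i$, where $\varepsilon_i=0$ if $A_i$ is tight and $\varepsilon_i=1$ otherwise. At most $\mu(A_1)$ missing lengths are at most $a_1+2$, and the others lie in $[a_1+3,\ell]$. Thus~\eqref{EqObs} gives
\begin{equation}\label{EqCount}
\mu+a_1\le\mu(A_1)+d_1+d_2+d_3\le\sum_{i=1}^3\left\lfloor\frac{a_i-\varepsilon_i}{2}\right\rfloor.
\end{equation}
If $a_1\ge2\mu+2$, then $n-3\ge\sum a_i\ge2\mu+2a_1\ge6\mu+4$. Otherwise~\eqref{EqCount} yields
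\[
\mu\le3\lfloor a_1/2\rfloor-a_1\le\lfloor a_1/2\rfloor\le\mu.
\]
Equality holds throughout, so $a_i=2\mu$ and $\varepsilon_i=0$ for all $i$. All members are then tight, and $n=6\mu+3$. \qed

\subsection*{Proof of Theorem \ref{ThSix}.}

Suppose that a length $\ell$ in the stated range is missing, and take the ring of Lemma~\ref{LeObstruction}. We show that each member $A_i$ has a profile with minimum at most $a_i/3$. Since $a_i\le\ell-3$, this contradicts~\eqref{EqObs}.

Fix a member $A$ with junctions $x,y$, and put $a=|A|-2$. Let $Q=q_0q_1\cdots q_{e+1}$ be a shortest $(x,y)$-path in $A$. By Lemma~\ref{LeBalanced}(1), it is enough to prove that $3e\le a$ and that every number in $[e,2e]$ is the number of internal vertices of an $(x,y)$-path in $A$. We may assume that $e\ge1$.

The vertices $q_1,\ldots,q_e$ are not simplicial in $A$, so they are interior. Let $W$ be the set of their neighbors outside $Q$, and let $\delta\ge6$ be the minimum degree of $G$. Each of $q_1,\ldots,q_e$ has at least $\delta-2$ neighbors in $W$. Since $Q$ is shortest, a vertex of $W$ is adjacent to at most three of them. Hence
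\[
|W|\ge(\delta-2)e/3\ge e.
\]
As $A$ is claw-free, every vertex of $W$ forms a triangle with an edge of $Q$. Lemma~\ref{LeTriangle}(2), applied to $A$, now gives the required paths. If $\delta\ge8$, then also $a\ge e+|W|\ge3e$.

It remains to prove $3e\le a$ when $G$ is 6-connected. For $1\le j\le e$, let $M_j$ be the set of interior vertices of $A$ at distance $j$ from $x$ in $A$. It contains $q_j$, and $M_j\cup N(M_j)\subseteq V(A)\ne V(G)$. Hence $|N(M_j)|\ge6$.

Each vertex of $A$ lies in at most two of the sets $N(M_1),\ldots,N(M_e)$. Indeed, for a vertex at distance $j$ only the indices $j-1,j,j+1$ are possible. If the vertex is interior, the index $j$ is excluded. If it is a frontier vertex, it is simplicial in $A$, so $j-1$ and $j+1$ cannot both occur. Moreover, each of $x,y,q_1,q_e$ lies in at most one of the sets, and $q_1$ lies in none if $e=1$. It follows that
\[
6e\le\sum_{j=1}^e|N(M_j)|\le2|A|-4=2a,
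\]
as required. \qed

\subsection*{Proof of Theorem \ref{ThShort}.}

Let $G$ be a full graph of order $n\ge\ell$ with no $C_\ell$, where $3\le\ell\le7$. We show that $n\le24$. Take the ring of Lemma~\ref{LeObstruction}, and choose profiles with the smallest possible minima. We have $2d_i\le a_i\le\ell-3$, and by Lemma~\ref{LeMain}, $A_i$ is tight if $2d_i=a_i$.

For $\ell\in\{3,4,6\}$, these bounds contradict~\eqref{EqObs}. For $\ell=5$, they force $d_i=1$ and $a_i=2$ for all $i$, so all members are tight and $n=9$.

Let $\ell=7$. Up to symmetry, $d_1=d_2=2$ and $d_3\ge1$. Thus $A_1$ and $A_2$ are tight and have order 6. The vertices $v_2,v_3$ are nonadjacent: an edge between them would lie in $A_3$, and we could add 0 to its profile. Put
\[
X=(V(A_1)\cup V(A_2))\setminus\{v_2,v_3\}.
\]
Then $|X|=9$, and $N(X)=\{v_2,v_3\}$ is a clique of $\cl(G-X)$ because $A_3\subseteq G-X$. By Lemma~\ref{LeDelete}, $G-X$ is full. It is not complete and has no $C_7$. No vertex of $X\cup\{v_2,v_3\}$ is simplicial in $G$, whereas $v_2$ and $v_3$ are simplicial in $G-X$. So the number of simplicial vertices has increased by at least two.

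Repeat this step until at most six vertices remain. The final graph is hamiltonian and not complete. Two nonadjacent vertices in it are joined by two internally disjoint induced paths, so at least two of its vertices are not simplicial. It therefore has at most four simplicial vertices. Hence at most two steps were made, and $n\le6+18=24$. \qed

\section{Graphs with missing cycle lengths}\label{extremal}

We finish with the examples required in Section~\ref{results}. They are all built from the following graphs.

Let $d\ge1$ and $s_1,\ldots,s_d\ge2$. Take disjoint cliques $X_0=\{x\}$, $X_1,\ldots,X_d$, $X_{d+1}=\{y\}$ with $|X_i|=s_i$ for $1\le i\le d$, and add all edges between consecutive cliques. We call the result a \emph{string} with \emph{ends} $x,y$ and \emph{layers} $X_1,\ldots,X_d$. It is full, and its ends are simplicial and at distance $d+1$. For $a\ge2$, let $S_a$ be a string of order $a+2$ with $\lfloor a/2\rfloor$ layers.

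When strings form a ring, we use their ends as junctions. A cycle in such a ring either lies in one member or traverses every member. The first construction is of the type used earlier to show that many lengths can be missing (see~\cite{RSS}).

\begin{construction}
Let $R(a_1,a_2,a_3)$ be the 3-ring with members $S_{a_1},S_{a_2},S_{a_3}$. It is full, has order $\sum a_i+3$, and has no $C_\ell$ with
\[
\max a_i+3\le\ell\le\sum\lfloor a_i/2\rfloor+2.
\]

For Theorem~\ref{ThLong}, let $n\ge13$ and $\ell=\lceil n/2\rceil$. Write $\ell-2=d_1+d_2+d_3$ with $d_1\ge d_2\ge d_3\ge d_1-1$. Since $\ell\ge7$, both $2d_1$ and $2d_3+1$ are at most $\ell-3$. Hence $R(2d_1,2d_2,2d_3+n-2\ell+1)$ has order $n$ and no $C_\ell$.

For Theorem~\ref{ThMissing}, let $k\ge1$. The triples $(2k,2k,2k)$, $(2k+2,2k+2,2k)$ and $(2k+2,2k+2,2k+1)$ give graphs of orders $6k+3$, $6k+7$ and $6k+8$. The triples with entries in $\{2k+2,2k+3\}$ and maximum $2k+3$ give orders $6k+10$, $6k+11$ and $6k+12$. Each of these graphs misses at least $k$ lengths. This covers every order for which the stated maximum is positive.
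\end{construction}

\begin{construction}
For $k\ge1$, let $G$ be the 4-ring of four copies of $S_{2k}$. It is claw-free and has order $n=8k+4$. In $\clc(G)$ the vertex set of each member is a clique, so every junction has degree at least $n/2$. By Lemma~\ref{LeC}, the four junctions form a clique there, and hence $\clc(G)$ is complete. Every cycle of $G$ has length at most $2k+2$ or at least $4k+4$. Thus the length $n/2+1$ is missing, and Theorem~\ref{ThC} is sharp.
\end{construction}

\begin{construction}\label{CoDegree}
For $k\ge3$, take the string whose layer sizes are 4, followed by $k$ copies of $3,2,3$, followed by 4. It has order $8k+10$ and $3k+2$ layers. The 3-ring of three copies is full and has minimum degree 7. Each of its cycles has length at most $8k+10$ or at least $9k+9$, so it has no $C_{8k+11}$. The degree bound in Theorem~\ref{ThSix} is therefore sharp.
\end{construction}

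\begin{construction}
Let $\ell\ge8$ and $d=\lfloor(\ell-4)/2\rfloor\ge2$. Obtain $T$ from $S_{2d}$ by adding a vertex $z$ adjacent to all of $X_1\cup X_2$. Then $T$ is full, $|T|<\ell$, and $x,y,z$ are simplicial. The distance from $x$ to $y$ is $d+1$, and that from $x$ to $z$ is 2.

Take one copy of $S_{\ell-3}$ and copies $T_j,T_j'$ of $T$ for $1\le j\le m$, with vertices labeled accordingly. Identify $x_j$ with $x_j'$ for every $j$, and identify $y_1,y_1'$ with the two ends of $S_{\ell-3}$. For $j<m$, identify $z_j$ with $y_{j+1}$ and $z_j'$ with $y_{j+1}'$. Each pair $T_j,T_j'$ forms a 3-ring with the graph built before it, so the resulting graph is full.

A cycle inside one of the $2m+1$ parts is shorter than $\ell$. Let $C$ be any other cycle. A part has at most three vertices of attachment, so the edges of $C$ in it, if there are any, form one path between two of these vertices. Let $j$ be the largest index such that $C$ uses an edge of $T_j\cup T_j'$. Then $C$ passes from $y_j$ through $x_j$ to $y_j'$, using at least $2d+2$ edges. The rest of $C$ either traverses $S_{\ell-3}$, or passes from $z_i$ through $x_i$ to $z_i'$ for some $i<j$. Hence
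\[
|C|\ge2d+2+\min\bigl\{4,\lfloor(\ell-3)/2\rfloor+1\bigr\}>\ell.
\]
As $m$ is arbitrary, this completes the proof of Theorem~\ref{ThShort}.
\end{construction}

\end{document}
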